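\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\D}{\mathrel{D}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\cF}{\ensuremath{(\mathrm{F})}}
\newcommand{\cW}{\ensuremath{(\mathrm{W})}}
\newcommand{\cWu}{\ensuremath{(\mathrm{W}_u)}}
\newcommand{\Rj}{\ensuremath{(\mathrm{R}_\vee)}}
\newcommand{\Rm}{\ensuremath{(\mathrm{R}_\wedge)}}
\newcommand{\SDj}{\ensuremath{(\mathrm{SD}_\vee)}}
\newcommand{\SDm}{\ensuremath{(\mathrm{SD}_\wedge)}}

\title{Transferable lattices of arbitrary cardinality}
\author{Claude}
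\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lattice is transferable if it embeds into a lattice $K$ whenever it embeds into the ideal lattice of $K$. In this paper we solve Gr\"atzer's problem of characterizing the transferable lattices, whose answer was known for finite lattices. We prove that a lattice is transferable if and only if it is sharply transferable or is a linear sum $P\oplus(\two\times\omega)$, where $P$ is empty or a finite sublattice of a free lattice. Both alternatives are described by conditions on the lattice itself. We also solve the corresponding problem for the MacNeille completion, again in every cardinality.

\medskip
{\footnotesize\noindent\textbf{Keywords:} transferable lattice; ideal lattice; MacNeille completion; polarity; semantic cut elimination; Whitman's condition; free lattice.}
\end{abstract}

\section{Introduction}

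The theory of transferability studies which sublattices can be created by completing a lattice. A lattice $L$ is \emph{transferable} if, for every lattice $K$, the existence of an embedding $\varphi$ of $L$ into the ideal lattice $\Id K$ implies the existence of an embedding $\psi$ of $L$ into $K$. It is \emph{sharply transferable} if $\psi$ can always be chosen so that
\begin{equation}\label{eq:sharp}
\psi(x)\in\varphi(y)\quad\text{iff}\quad x\le y .
\end{equation}
Thus $L$ is transferable exactly when the class of lattices omitting $L$ is closed under forming ideal lattices. For instance, the pentagon is transferable because ideal lattices of modular lattices are modular. Gr\"atzer introduced the notion in 1965 (see \cite{GPS}), and the basic problem of the theory is to determine which lattices are transferable.

For \emph{finite} lattices this was achieved through the work of Gaskill, Gr\"atzer and Platt \cite{GGP}, Platt \cite{Pl} and Nation \cite{Na}, among others: the two notions coincide, and they single out the finite sublattices of free lattices. For infinite lattices, Gr\"atzer and Platt \cite{GP80} characterized \emph{sharp} transferability. Plain transferability is harder to refute, since one has to exclude embeddings $\psi$ that bear no relation to $\varphi$. Necessary conditions, including semidistributivity and conditions of Whitman type, were found in \cite{Gr74,GP78,GPS}. Moreover, Tan showed in 1975 that the two notions differ: the ladder $\two\times\omega$ is transferable but not sharply transferable. We know Tan's result through Wehrung's account \cite[Section 1.1]{We}, which is the most recent overview of the subject that we are aware of. To the best of our knowledge, the infinite transferable lattices have not been characterized.

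A second line of research replaces $\Id K$ by the MacNeille completion $\overline K$. The resulting notion of \emph{MacNeille transferability} is due to Bezhanishvili, Harding, Ilin and Lauridsen \cite{BHIL}. They established its basic properties and studied it in particular relative to Heyting algebras, where it is connected with stable intermediate logics.

Here we determine both kinds of transferable lattices, with $K$ ranging over all lattices. Our results are:
\begin{enumerate}
\item the characterization of transferable lattices (Theorem \ref{thm:main}): those which are not sharply transferable are exactly Tan's ladder and the lattices obtained by placing it on top of a finite sublattice of a free lattice;
\item as a consequence, the closure of transferability under sublattices (Corollary \ref{cor:sub});
\item the characterization of MacNeille transferable lattices (Theorem \ref{thm:mac}).
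\end{enumerate}

As in \cite{GP78,GPS}, we obtain necessary conditions from \emph{test lattices} for $L$, that is, lattices $K$ such that $L$ embeds into $\Id K$. We use three of them. The first consists of closed sets of nodes of a forest. The second consists of stable sets of a polarity given by a cut-free sequent calculus, and we analyse it by the semantic cut elimination argument of Galatos and Jipsen \cite{GJ} and of Greco, Jipsen, Liang, Palmigiano and Tzimoulis \cite{LE}. These two show that a transferable lattice without infinite proper ideals is sharply transferable. The third, together with a counting argument, handles infinite proper ideals. To keep the paper self-contained we reprove, without claiming novelty, the classical necessary conditions, Tan's result, and a version of the sufficiency theorem of \cite{GP80}.

Section \ref{sec:prelim} fixes notation and collects elementary facts. Section \ref{sec:test} constructs the first two test lattices, and Section \ref{sec:ideal} the third. The two characterizations are proved in Sections \ref{sec:main} and \ref{sec:mac}. Section \ref{sec:ex} gives examples, and Section \ref{sec:concl} lists some remaining questions.

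\section{Preliminaries}\label{sec:prelim}

This section introduces the conditions which enter the characterization. The notions of cover, refinement and dependency come from the theory of free lattices \cite{FJN}.

\subsection{Lattices and polarities}

\paragraph{Notation.} Lattices and ideals are nonempty. Lattices need not be bounded, and embeddings preserve binary joins and meets but not necessarily bounds. An \emph{order-embedding} is only required to preserve and reflect the order. We write $\dn x$ and $\up x$ for principal ideals and filters, $\two$ for the chain $0<1$, and $\omega^*$ for the dual of $\omega$. In the linear sum $P\oplus Q$, every element of $P$ is strictly below every element of $Q$.

An element is \emph{join-reducible} if it is the join of two strictly smaller elements, \emph{meet-reducible} in the dual case, and \emph{doubly reducible} if it is both. A lattice $L$ is \emph{lower finite} if every $\dn x$ is finite. In this case $L$ has a least element $0$, and $J(L)$ denotes the set of nonzero elements which are not join-reducible. Every element is the join of the members of $J(L)$ below it, and each $p\in J(L)$ has a unique lower cover $p_*$.

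\paragraph{Markers.} Let $L$ be a sublattice of $L'$, let $p\in L$, and suppose that the elements of $L$ strictly below $p$ have a greatest member $p_*$. A \emph{marker} for $p$ is an element $u\in L'$ with $u\le p$ and $u\nleq p_*$. For such $u$,
\begin{equation}\label{eq:marker}
u\le z\quad\text{iff}\quad p\le z\qquad(z\in L),
\end{equation}
because $p\nleq z$ implies $p\wedge z\le p_*$. In particular, a marker for $p$ determines $p$.

\paragraph{Polarities.} Given a relation $N\subseteq A\times B$, for $X\subseteq A$ and $Y\subseteq B$ put
\[
X^u=\{b\mid aNb\text{ for all }a\in X\},\qquad Y^\ell=\{a\mid aNb\text{ for all }b\in Y\}.
\]
The \emph{stable} sets are those of the form $Y^\ell$, or equivalently those with $X=X^{u\ell}$. They form a complete lattice in which meet is intersection and $X\vee X'=(X^u\cap X'^u)^\ell$. When $N$ is the order of a lattice $K$, this is the MacNeille completion $\overline K$. We regard $K$ as a sublattice of $\overline K$. Every element of $\overline K$ is both a join and a meet of elements of $K$.

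\paragraph{Whitman's condition and semidistributivity.} We use the following conditions:
\begin{itemize}
\item[\cW] if $a\wedge b\le c\vee d$, then $a\le c\vee d$ or $b\le c\vee d$ or $a\wedge b\le c$ or $a\wedge b\le d$;
\item[\cWu] the restriction of \cW{} to the case $c\vee d\le a$;
\item[\SDj] if $a\vee b=a\vee c$, then $a\vee b=a\vee(b\wedge c)$.
\end{itemize}
The dual of \SDj{} is \SDm. A lattice satisfying \cW{} has no doubly reducible element. The known description of the finite case reads as follows.

\begin{thm}[{see \cite[Theorem 1.1]{We}}]\label{thm:finite}
For a finite lattice $P$ the following are equivalent: $P$ is transferable; $P$ is sharply transferable; $P$ satisfies \SDj, \SDm{} and \cW; $P$ embeds into a free lattice.
\end{thm}

The use of restricted forms of \cW, as in the next lemma, goes back to \cite{GPS}.

\begin{lem}\label{lem:W}
A lower finite lattice satisfying \SDj{} and \cWu{} satisfies \cW.
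\end{lem}
\begin{proof}
Suppose that $a,b,c,d$ violate \cW, and let $w=c\vee d$. As $w<w\vee a$, the element $w$ has an upper cover $u$. If neither $u\wedge a$ nor $u\wedge b$ is below $w$, then $w\vee(u\wedge a)=u=w\vee(u\wedge b)$, and \SDj{} gives $u=w\vee(u\wedge a\wedge b)=w$, which is false. So we may assume $u\wedge b\le w$. Since $a\wedge b\le u\wedge b$, the elements $u,b,c,d$ violate \cWu.
\end{proof}

\subsection{Covers and dependency}

Let $L$ be lower finite. For $p,q\in J(L)$ write $p\D q$ if $p\ne q$ and there is $z\in L$, called a \emph{witness}, with $p\le q\vee z$ and $p\nleq q_*\vee z$. In this case $p\nleq q$ and $p\nleq z$, so $q$ and $z$ are incomparable. Let $D^+$ be the transitive closure of $D$, and let $\delta(L)$ be the cardinality of the set of pairs $(p,q)$ with $p\D q$. A \emph{$D$-cover} of $p$ is a finite set $U\subseteq J(L)$ such that $p\le\bigvee U$ and $p\D q$ for all $q\in U$.

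In any lattice, a \emph{meet cover} of $x$ is a finite nonempty set $V$ with $\bigwedge V\le x$. It is \emph{nontrivial} if no member of $V$ is below $x$. A set $V'$ \emph{refines} $V$ if every member of $V'$ is above some member of $V$.

\begin{definition}
We consider the following conditions on a lattice $L$ (cf.\ \cite{GP80}).
\begin{itemize}
\item[\cF] For every $x\in L$, the set $L\setminus\up x$ is finite.
\item[\Rj] $L$ is lower finite, and for every $q\in J(L)$ the set $\{p\mid p\mathrel{D^+}q\}$ is finite and does not contain $q$.
\item[\Rm] There is a map $r$ from $L$ to a well-ordered set such that every nontrivial meet cover of any $x$ is refined by a meet cover $V'$ of $x$ with $r(v)<r(x)$ for all $v\in V'$.
\end{itemize}
We call $r(x)$ the \emph{rank} of $x$.
\end{definition}

\begin{lem}\label{lem:Dcover}
Let $L$ be lower finite and $p\in J(L)$. If $p\le x\vee y$, $p\nleq x$ and $p\nleq y$, then $p$ has a $D$-cover contained in $\dn x\cup\dn y$.
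\end{lem}
\begin{proof}
Let $U_0$ be a minimal down-set of the finite poset $J(L)\cap(\dn x\cup\dn y)$ with $p\le\bigvee U_0$, and let $U$ be the set of its maximal elements. For $q\in U$, the element $z=\bigvee(U_0\setminus\{q\})$ is above $q_*$ and, by minimality, not above $p$. Hence $z$ witnesses $p\D q$.
\end{proof}

\begin{lem}\label{lem:count}
If $L$ is a sublattice of a lower finite lattice $L'$, then $\delta(L)\le\delta(L')$.
\end{lem}
\begin{proof}
Let $p\D q$ in $L$ with witness $z$, and put $w=q_*\vee z$, where $q_*$ is computed in $L$. Choose a marker $p'\in J(L')$ for $p$. Then $p'\le w\vee q$, and $p'\nleq w$ by \eqref{eq:marker}. List the members of $J(L')$ below $q$ as $q_1,\dots,q_m$, with smaller elements first, and let $w_i=w\vee q_1\vee\dots\vee q_i$ for $0\le i\le m$. Take the least $i$ with $p'\le w_i$. Then $i\ge1$ and $q_i\nleq w_{i-1}$, so $q_i$ is a marker for $q$. In particular $q_i\ne p'$. The lower cover of $q_i$ in $L'$ is below $w_{i-1}$, so $w_{i-1}$ witnesses $p'\D q_i$ in $L'$. Finally, the pair of markers $(p',q_i)$ determines $(p,q)$.
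\end{proof}

\begin{lem}\label{lem:Rm}
Let $S$ be a lattice satisfying \Rm.
\begin{enumerate}
\item $S$ satisfies \SDm.
\item Every sublattice $L$ of $S$ which satisfies \cF{} satisfies \Rm.
\end{enumerate}
\end{lem}
\begin{proof}
1. Let $a\wedge b=a\wedge c$. We show by induction on $r(y)$ that $a\wedge b\le y$ implies $a\wedge(b\vee c)\le y$. This is clear if $a\le y$ or $b\vee c\le y$. Otherwise $\{a,b\}$ or $\{a,c\}$ is a nontrivial meet cover of $y$. Refine it by a meet cover $V'$ of $y$ whose members have smaller rank. These members are above $a\wedge b$, hence above $a\wedge(b\vee c)$, and therefore so is $y$. Taking $y=a\wedge b$ gives \SDm.

2. For $w\in S$ let $L_w=\{x\in L\mid x\le w\}$. This set is empty or an ideal of $L$. By \cF, every proper ideal of $L$ is finite, hence principal. For $x\in L$ put
\[
r'(x)=\min\{r(w)\mid w\in S,\ L_w=L_x\},
\]
and let $w$ attain the minimum. A nontrivial meet cover $V\subseteq L$ of $x$ is also a nontrivial meet cover of $w$. Refine it in $S$ by a meet cover $V'$ of $w$ whose members have smaller rank. For $v\in V'$, the ideal $L_v$ contains a member of $V$, and $\bigcap_{v\in V'}L_v\subseteq L_x\ne L$. So some of these ideals are proper. The greatest elements of the proper ones form a meet cover of $x$ which refines $V$, and their values under $r'$ are less than $r(w)=r'(x)$.
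\end{proof}

\section{Test lattices and necessary conditions}\label{sec:test}

Throughout this section $L$ is an arbitrary lattice. We construct two test lattices for $L$. The first controls joins and the second controls meets.

\subsection{The forest lattice}

Build a forest with nodes labelled by elements of $L$. For each $x\in L$ there is a root labelled $x$. For each node $t$, and each pair $(x,y)$ such that the label of $t$ is below $x\vee y$, give $t$ two new children labelled $x$ and $y$, and call these two children \emph{twins}. A set of nodes is \emph{closed} if it contains the parent of any two twins that it contains.

Let $\operatorname{Anc}(A)$ consist of the nodes in $A$ and all their ancestors. This set is closed, and it is finite if $A$ is. Hence the finite closed sets form a lower finite lattice $T(L)$, in which meet is intersection and join is the closure of the union. All singletons belong to $T(L)$.

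\begin{prop}\label{prop:forest}
$L$ embeds into $\Id T(L)$, and every sublattice of $T(L)$ satisfies \SDj{} and \Rj.
\end{prop}
\begin{proof}
The nodes with label below $x$ form a closed set, so its finite closed subsets form an ideal $\varphi(x)$. The map $\varphi$ preserves meets, and the roots show that it is injective. A node $t$ with label below $x\vee y$ has twin children labelled $x$ and $y$, so $\{t\}\in\varphi(x)\vee\varphi(y)$. Hence $\varphi$ preserves joins.

Suppose $A\vee B=A\vee C$ in $T(L)$. We show, by downward induction on depth in this finite set, that each of its nodes $t$ lies in $A\vee(B\cap C)$. If two twin children of $t$ lie in $A\vee B$, this follows from the induction hypothesis. Otherwise $t\in(A\cup B)\cap(A\cup C)=A\cup(B\cap C)$. This proves \SDj.

Let $M$ be a sublattice of $T(L)$. For $p\in J(M)$ let $E_p=p\setminus p_*$. For $t\in E_p$ the singleton $\{t\}$ is a marker for $p$, so the finite nonempty sets $E_p$ are pairwise disjoint. Let $p\D q$ in $M$ with witness $z$, and let $t\in E_p$. Then $t\in q\vee z$, and $t\notin q_*\vee z$ by \eqref{eq:marker}. The set $(q_*\vee z)\cup\operatorname{Anc}(E_q)$ is closed and contains $q\cup z$. Hence $t\in\operatorname{Anc}(E_q)\setminus E_q$.

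Consequently, if $p\mathrel{D^+}q$, then every node of $E_p$ is a proper ancestor of a node of $E_q$. For fixed $q$ this allows only finitely many $p$. It also excludes $p=q$, as one sees from a deepest node of $E_q$.
\end{proof}

\subsection{The term lattice and semantic cut elimination}

We define disjoint sets of variables $X_0,X_1,\dots$, and a value $g(a)\in L$ for each variable $a$. Let $\Tm_n$ be the set of lattice terms over $X_0\cup\dots\cup X_n$, and extend $g$ to terms by evaluation in $L$. The set $X_0$ contains one variable of each value. For every $k\in\Tm_n$ and all $x,y\in L$ with $g(k)\le x\vee y$, put into $X_{n+1}$ two new variables $a,b$ with $g(a)=x$ and $g(b)=y$, and call $(k,a,b)$ a \emph{splitting}.

Let $\Tm=\bigcup_n\Tm_n$. The \emph{level} $\lambda(t)$ of a term is the least $n$ with $t\in\Tm_n$. Thus $\lambda(k)<\lambda(a)$ for every splitting $(k,a,b)$.

Our calculus derives sequents $s\Rightarrow t$ between terms. Its axioms are $a\Rightarrow a$ for variables $a$. Its rules are
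\[
\frac{s_i\Rightarrow t}{s_1\wedge s_2\Rightarrow t}\;\wedge_L\qquad
\frac{s\Rightarrow t_1\quad s\Rightarrow t_2}{s\Rightarrow t_1\wedge t_2}\;\wedge_R\qquad
\frac{s_1\Rightarrow t\quad s_2\Rightarrow t}{s_1\vee s_2\Rightarrow t}\;\vee_L\qquad
\frac{s\Rightarrow t_i}{s\Rightarrow t_1\vee t_2}\;\vee_R
\]
and, for each splitting $(k,a,b)$,
\[
\frac{s\Rightarrow k\qquad a\Rightarrow t\qquad b\Rightarrow t}{s\Rightarrow t}\;\mathrm{Sp}.
\]
This is a calculus in the style of Whitman and Dean (see \cite{FJN}) for the relations $k\le a\vee b$. It has no cut rule.

Let $sNt$ mean that $s\Rightarrow t$ is derivable. Let $h$ be the homomorphism from $\Tm$ to the lattice of stable sets of $N$ given by $h(a)=\{a\}^\ell$ on variables. The \emph{term lattice} $S(L)$ is the image of $h$. The next two proofs follow the pattern of \cite{GJ,LE}.

\begin{lem}[Truth lemma]\label{lem:truth}
For every term $t$ we have $t\in h(t)\subseteq\{t\}^\ell$.
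\end{lem}
\begin{proof}
We use induction on $t$. For variables, use the axioms. By $\wedge_L$, a stable set containing $t_i$ contains $t_1\wedge t_2$. So $t_1\wedge t_2\in h(t_1)\cap h(t_2)$, and this set is contained in $\{t_1\wedge t_2\}^\ell$ by $\wedge_R$. By $\vee_L$, a stable set containing $t_1$ and $t_2$ contains $t_1\vee t_2$. By $\vee_R$, the stable set $\{t_1\vee t_2\}^\ell$ contains $h(t_1)$ and $h(t_2)$, and hence their join.
\end{proof}

\begin{prop}\label{prop:cut}
For every splitting $(k,a,b)$ we have $h(k)\le h(a)\vee h(b)$. Moreover, $sNt$ iff $h(s)\le h(t)$. In particular, $N$ is transitive.
\end{prop}
\begin{proof}
Let $s\in h(k)$ and $t\in h(a)^u\cap h(b)^u$. Lemma \ref{lem:truth} gives $sNk$, $aNt$ and $bNt$, so $sNt$ by Sp. This proves the first claim. Hence all rules are sound under $h$, and $sNt$ implies $h(s)\le h(t)$. Conversely, if $h(s)\le h(t)$, then $s\in h(s)\subseteq h(t)\subseteq\{t\}^\ell$.
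\end{proof}

\begin{lem}\label{lem:level}
Let $a$ be a variable and let $s,t$ be terms.
\begin{enumerate}
\item If $aNt$, then $\lambda(a)\le\lambda(t)$.
\item If $(a\wedge s)Nt$ and $\lambda(t)<\lambda(a)$, then $sNt$.
\end{enumerate}
\end{lem}
\begin{proof}
Both items are proved by induction on derivations. The cases $\wedge_R$ and $\vee_R$ are immediate, since passing to a subterm does not raise the level.

1. Axioms are clear. If the last rule is Sp with splitting $(k,a',b')$, the induction hypothesis gives $\lambda(a)\le\lambda(k)<\lambda(a')\le\lambda(t)$.

2. If the last rule is $\wedge_L$, its premise is $s\Rightarrow t$, because item 1 excludes $a\Rightarrow t$. If it is Sp with splitting $(k,a',b')$, then $\lambda(k)<\lambda(a')\le\lambda(t)<\lambda(a)$ by item 1. The induction hypothesis gives $sNk$, and Sp gives $sNt$.
\end{proof}

\begin{prop}\label{prop:term}
$L$ embeds into $\Id S(L)$, and $S(L)$ satisfies \cWu{} and \Rm.
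\end{prop}
\begin{proof}
The rules are sound under $g$. By Proposition \ref{prop:cut}, the assignment $h(t)\mapsto g(t)$ is therefore a well-defined homomorphism of $S(L)$ onto $L$. So $\varphi(x)=\{h(t)\mid g(t)\le x\}$ defines an injective meet-preserving map $L\to\Id S(L)$. If $g(k)\le x\vee y$, there is a splitting $(k,a,b)$ with $g(a)=x$ and $g(b)=y$, whence $h(k)\in\varphi(x)\vee\varphi(y)$. Thus $\varphi$ preserves joins.

For \cWu, suppose $h(s_1\wedge s_2)\le h(t_1\vee t_2)\le h(s_1)$, and consider a derivation of $s_1\wedge s_2\Rightarrow t_1\vee t_2$. If it ends with $\wedge_L$ or $\vee_R$, we are done. Otherwise it ends with Sp, for some splitting $(k,a,b)$. Then $h(a)\le h(t_1\vee t_2)\le h(s_1)$, so $h(a\wedge s_2)\le h(s_1\wedge s_2)\le h(k)$. Proposition \ref{prop:cut} and Lemma \ref{lem:level}.2 now give
\[
h(s_2)\le h(k)\le h(a)\vee h(b)\le h(t_1\vee t_2).
\]

For \Rm, order $\omega\times\omega$ lexicographically, and let $r(w)$ be the least pair $(\lambda(t),\text{length of }t)$ with $h(t)=w$. We verify the required property by induction on $r(w)$. Let $t$ attain $r(w)$, and let $V=\{h(s_1),\dots,h(s_m)\}$ be a nontrivial meet cover of $w$. Let $\Sigma$ be the closure of $\{s_1,\dots,s_m\}$ under forming meets of terms. Among all derivations of sequents $s\Rightarrow t$ with $s\in\Sigma$, take one of least height. As $V$ is nontrivial, $s$ is not one of the $s_i$, so it is the meet of two terms in $\Sigma$. By minimality the last rule is not $\wedge_L$. Hence it is $\vee_R$, Sp or $\wedge_R$.

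In the first case let $w'=h(t_i)$, where $s\Rightarrow t_i$ is the premise. In the second case let $w'=h(k)$, where $(k,a,b)$ is the splitting, and note that $\lambda(k)<\lambda(t)$ by Lemma \ref{lem:level}.1. In both cases $\bigwedge V\le w'\le w$ and $r(w')<r(w)$. So $V$ is a nontrivial meet cover of $w'$, and the refinement supplied by the induction hypothesis for $w'$ also serves for $w$.

In the third case $w=w_1\wedge w_2$ with $r(w_i)<r(w)$. If $V$ is a trivial meet cover of $w_i$, let $V_i=\{w_i\}$. Otherwise let $V_i$ be the refinement supplied by the induction hypothesis for $w_i$. Then $V_1\cup V_2$ is as required.
\end{proof}

\begin{cor}\label{cor:nec}
Every sublattice $M$ of a transferable lattice satisfies \Rj, \SDj, \SDm{} and \cW. If $M$ satisfies \cF, it also satisfies \Rm.
\end{cor}
\begin{proof}
A transferable lattice $L$ embeds into both $T(L)$ and $S(L)$, and so do its sublattices. Apply Propositions \ref{prop:forest} and \ref{prop:term} and Lemmas \ref{lem:W} and \ref{lem:Rm}.
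\end{proof}

\section{Transferable lattices with an infinite proper ideal}\label{sec:ideal}

In this section $L$ is a transferable lattice which does not satisfy \cF. By Corollary \ref{cor:nec}, it is lower finite, satisfies \Rj, \SDj{} and \SDm, and has no doubly reducible element. We first show that $L$ differs from a ladder in finitely many elements, and then determine how these elements are attached.

\subsection{Locating the ladder}

\begin{lem}\label{lem:exists}
$L$ has an infinite proper ideal.
\end{lem}
\begin{proof}
Let $p$ be minimal such that $L\setminus\up p$ is infinite. Then $p\ne0$, and $p\in J(L)$ because $L\setminus\up(a\vee b)=(L\setminus\up a)\cup(L\setminus\up b)$. By minimality, the set $\up p_*\setminus\up p=\{z\mid z\wedge p=p_*\}$ is infinite. By \SDm{} it is closed under joins, so the ideal it generates omits $p$.
\end{proof}

Let $I$ be any infinite proper ideal and $p$ any minimal element of $L\setminus I$. Then $p\in J(L)$ and $p_*\in I$. By \Rj{} we can form the finite join
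\begin{equation}\label{eq:x0}
x_0=p_*\vee\bigvee\{q\in I\cap J(L)\mid q\D p\}\in I .
\end{equation}

\begin{lem}\label{lem:chain}
Let $x\in I$ with $x\ge x_0$.
\begin{enumerate}
\item $I\cap\dn(x\vee p)=\dn x$.
\item $x$ is not join-reducible, and it is comparable with every element of $I$.
\end{enumerate}
Consequently, $I$ consists of $\dn x_0$ and a chain $x_0<x_1<x_2<\cdots$.
\end{lem}
\begin{proof}
1. Let $q\in I\cap J(L)$ with $q\le x\vee p$. If $q\nleq x=x\vee p_*$, then $q\D p$, so $q\le x_0\le x$, a contradiction.

2. Since $I$ is infinite and $L$ is lower finite, there is $x'\in I$ with $x'>x$. Item 1 gives $x=x'\wedge(x\vee p)$. So $x$ is meet-reducible, and hence not join-reducible. For $z\in I$ the same applies to $x\vee z$, so $x$ and $z$ are comparable.

The last statement follows from item 2 and lower finiteness.
\end{proof}

Put $y_n=x_n\vee p$. By Lemma \ref{lem:chain}.1, $x_m\le y_n$ iff $m\le n$, and no $y_n$ lies in $I$. Thus the elements $x_n,y_n$ form a sublattice isomorphic to $\two\times\omega$.

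\begin{lem}\label{lem:shape}
With the notation above:
\begin{enumerate}
\item every element of $L$ is below some $y_n$;
\item $L\setminus I=\up p$;
\item every $q\in J(L)\setminus I$ other than $p$ satisfies $q\D p$, so $J(L)\setminus I$ is finite;
\item if $y_m$ is above all members of $J(L)\setminus I$, then $L=\dn y_m\cup\{x_n,y_n\mid n>m\}$.
\end{enumerate}
\end{lem}
\begin{proof}
1. By Lemma \ref{lem:chain}, all but finitely many elements of any infinite proper ideal are comparable with every element of that ideal. The infinite ideal $\bigcup_n\dn y_n$ lacks this property, since $x_{n+1}$ and $y_n$ are incomparable. So it equals $L$.

2. Let $p'$ be a minimal element of $L\setminus I$. Applying item 1 to both $p$ and $p'$, we find $x\in I$ with $x\vee p=x\vee p'$. By \SDj, $x\vee(p\wedge p')=x\vee p\notin I$. Hence $p\wedge p'\notin I$, and so $p=p'$.

3. For some $n$ we have $q\le x_n\vee p$, while $q\nleq x_n=x_n\vee p_*$. Finiteness follows from \Rj.

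4. The members of $J(L)$ not below $y_m$ are the $x_n$ with $n>m$. If $z\nleq y_m$, there is therefore a greatest $n>m$ with $x_n\le z$, and then $z\le y_n$. If $z\in I$, then $z=x_n$ by Lemma \ref{lem:chain}.1. Otherwise $z\ge p$, and $z=y_n$.
\end{proof}

\subsection{The third test lattice}

\begin{prop}\label{prop:ladder}
$L\cong P\oplus(\two\times\omega)$, where $P$ is empty or a finite sublattice of a free lattice. Moreover, $L$ is not sharply transferable.
\end{prop}
\begin{proof}
Fix $I$ by Lemma \ref{lem:exists}, and let $p,x_n,y_n$ be as above. The set
\[
K=\{(x,n)\in I\times\omega\mid x\le x_n\}\ \cup\ \{(y,\omega)\mid y\ge p\}
\]
is a sublattice of $L\times(\omega+1)$. By Lemma \ref{lem:shape}.2, its first projection is onto $L$. Hence $\varphi(z)=\{(x,n)\in K\mid x\le z\}$ defines an injective meet-preserving map $L\to\Id K$.

To see that $\varphi$ preserves joins, let $(x,n)\in\varphi(z\vee z')$. If $z,z'\in I$, then $n<\omega$, and for large $m$ the pairs $(z,m)$ and $(z',m)$ lie in $K$ and their join is above $(x,n)$. If, say, $z\ge p$, then $(x,n)\le(z,\omega)\vee(z',m)$ for any $m\le\omega$ with $(z',m)\in K$. So $K$ is a test lattice for $L$, and there is an embedding $\psi:L\to K$.

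\smallskip
\noindent\emph{Claim. Every embedding $\psi:L\to K$ takes its values in $I\times\omega$.}

Let $\beta:L\to\omega+1$ be the second coordinate of $\psi$. Suppose that $\beta(x_n)=\omega$ for some $n$. Then for every $m\ge n$, the elements $\psi(x_{m+1})$ and $\psi(y_m)$ are incomparable members of $\up p\times\{\omega\}$. This is impossible, since by Lemma \ref{lem:shape} all but finitely many elements of $\up p$ are comparable with every element of $\up p$.

So all $\beta(x_n)$ are finite, and hence so is $\beta(p_*)$. Only finitely many elements of $K$ have a given finite second coordinate, so $\beta(x_n)>\beta(p_*)$ for some $n$. From $x_n\wedge p=p_*$ we get $\beta(p)=\beta(p_*)<\omega$. Thus all $\beta(y_m)$ are finite, and the Claim follows from Lemma \ref{lem:shape}.1.

\smallskip
By the Claim, every embedding $\psi$ satisfies $\psi(p)\in\varphi(z)$ for some $z\in I$. This violates \eqref{eq:sharp}, so $L$ is not sharply transferable.

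The Claim and Lemma \ref{lem:count} also give $\delta(L)\le\delta(I\times\omega)$. The members of $J(I\times\omega)$ are the pairs $(q,0)$ with $q\in J(I)$ and the pairs $(0,n)$ with $n\ge1$. If $j\D j'$ in $I\times\omega$ with witness $z$, then $j'\vee z$ and $j'_*\vee z$ differ only in the coordinate in which $j'$ is nonzero. So $j$ and $j'$ come from the same factor, and are $D$-related in that factor. Since $D$ is empty in a chain, we obtain
\[
\delta(L)\le\delta(I).
\]
Moreover, $\delta(I)$ is finite. Indeed, if $q\D q'$ in $I$ with witness $z\in I$, then $q'$ and $z$ are incomparable. By Lemma \ref{lem:chain} both are below $x_0$, and hence so is $q$.

Every $D$-related pair of the ideal $I$ is also a $D$-related pair of $L$. By the finite bound just obtained, $L$ has no other such pairs. In particular, no $q$ satisfies $q\D p$. Hence $x_0=p_*$ by \eqref{eq:x0}, so $y_0=p$, and $J(L)\setminus I=\{p\}$ by Lemma \ref{lem:shape}.3. Lemma \ref{lem:shape}.4 with $m=0$ now shows that $L$ consists of the ladder $\{x_n,y_n\mid n\in\omega\}$ and the finite set $P=\{z\mid z<x_0\}$. As $x_0$ is not join-reducible, $P$ is empty or a sublattice. In the latter case it embeds into a free lattice, by Corollary \ref{cor:nec} and Theorem \ref{thm:finite}.
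\end{proof}

\section{Characterization of transferable lattices}\label{sec:main}

We now show that the conditions found so far are sufficient.

\subsection{Sharp transfer}

The following is a version of the sufficiency theorem of Gr\"atzer and Platt \cite{GP80}. The iteration in its proof is familiar from the theory of projective lattices \cite{FJN}.

\begin{prop}\label{prop:sharp}
A lattice $L$ satisfying \cF, \cW, \Rj{} and \Rm{} is sharply transferable.
\end{prop}
\begin{proof}
Let $\varphi:L\to\Id K$ be an embedding.

\emph{Step 1: joins.} Since $p\D q$ implies $q\notin\up p$, each $p\in J(L)$ has finitely many $D$-covers, by \cF. By \Rj, the relation $D$ is well-founded, and for each $q$ there are finitely many pairs $(p,U)$ such that $U$ is a $D$-cover of $p$ containing $q$. By recursion along $D$ we can therefore choose, for every $q\in J(L)$:
\begin{itemize}
\item an element $a_q\in\varphi(q)\setminus\varphi(q_*)$ above all previously chosen elements $b_{p,U,q}\in\varphi(q)$;
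\item for each $D$-cover $U$ of $q$, elements $b_{q,U,u}\in\varphi(u)$, for $u\in U$, with $a_q\le\bigvee_{u\in U}b_{q,U,u}$.
\end{itemize}
Then $a_p\le\bigvee_{q\in U}a_q$ for every $D$-cover $U$ of $p$. Fix $o\in\varphi(0)$ and put
\[
\tau_0(x)=o\vee\bigvee\{a_p\mid p\in J(L),\ p\le x\}\in\varphi(x).
\]
By Lemma \ref{lem:Dcover}, $\tau_0$ preserves joins. If $\tau_0(x)\in\varphi(y)$, then every $p\in J(L)$ below $x$ has $a_p\in\varphi(p\wedge y)$, and so $p\le y$. Hence $\tau_0(x)\in\varphi(y)$ implies $x\le y$.

\emph{Step 2: correcting meets.} Let $C(x)$ be the set of inclusion-minimal nontrivial meet covers of $x$. We check that it is finite. The minimal elements of $L\setminus\dn x$ form an antichain, which is finite by \cF. Let $e$ be their join. If $v\in V\in C(x)$, then $V$ has at least two members, and $\bigwedge(V\setminus\{v\})$ is above a minimal element $m$ of $L\setminus\dn x$. Since $\bigwedge V\le x$, we have $m\nleq v$. So $V$ is contained in the finite set $L\setminus\up e$.

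We may thus define
\[
\tau_{n+1}(x)=\tau_n(x)\vee\bigvee_{V\in C(x)}\ \bigwedge\tau_n[V].
\]
Since $\varphi$ preserves meets, $\tau_n(x)\in\varphi(x)$ for all $n$. We show by induction that each $\tau_n$ preserves joins. If $\tau_n$ does, it is isotone, and therefore
\begin{equation}\label{eq:cover}
\bigwedge\tau_n[V]\le\tau_{n+1}(x)\quad\text{for every meet cover $V$ of $x$.}
\end{equation}
A meet cover of $x$ is also one of any $y\ge x$, so \eqref{eq:cover} shows that $\tau_{n+1}$ is isotone. If $V\in C(x\vee y)$ and $v\in V$, then \cW{} applied to $v\wedge\bigwedge(V\setminus\{v\})\le x\vee y$ shows that $V$ is a meet cover of $x$ or of $y$. By \eqref{eq:cover} it follows that $\tau_{n+1}(x\vee y)\le\tau_{n+1}(x)\vee\tau_{n+1}(y)$.

\emph{Step 3: termination.} We show by induction on $r(x)$ that the sequence $\tau_n(x)$ is eventually constant. For each $V\in C(x)$ choose a refinement $V'$ as in \Rm. Take $m$ such that the sequences of the finitely many members of these refinements are constant from $m$ on. For $n\ge m$ and $V\in C(x)$,
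\[
\bigwedge\tau_n[V]\le\bigwedge\tau_n[V']=\bigwedge\tau_m[V']\le\tau_{m+1}(x).
\]
Hence $\tau_n(x)=\tau_{m+1}(x)$ for all $n>m$.

Let $\psi(x)$ be the eventual value. Then $\psi$ preserves joins, and it preserves meets by \eqref{eq:cover} applied to the meet cover $\{x,y\}$ of $x\wedge y$. Since $\tau_0(x)\le\psi(x)\in\varphi(x)$, condition \eqref{eq:sharp} holds. In particular, $\psi$ is injective.
\end{proof}

\subsection{Transfer of ladders}

\begin{lem}\label{lem:rungs}
Let $C$ be a chain, $(a_i)_{i\in C}$ an increasing family in a lattice $K$, and $c\in K$. Suppose that $c\nleq a_i$ for all $i$, and that $a_j\nleq a_i\vee c$ whenever $i<j$.
\begin{enumerate}
\item If $b\in K$ is above every $a_i$ and $c\nleq b$, then $\two\times C$ embeds into the sublattice generated by $b$, $c$ and the $a_i$.
\item If $C=\omega$, then $\two\times\omega$ embeds into the sublattice generated by $c$ and the $a_i$.
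\end{enumerate}
\end{lem}
\begin{proof}
Put $v_i=a_i\vee c$. Suppose that elements $u_i$ satisfy
\begin{equation}\label{eq:rungs}
a_i\le u_i,\qquad c\nleq u_i,\qquad u_j\wedge v_i=u_i\quad\text{for }i\le j.
\end{equation}
Then $u_j\vee v_i=v_j$ for $i\le j$, so $(0,i)\mapsto u_i$, $(1,i)\mapsto v_i$ is a homomorphism. It is injective, because $v_i\nleq u_j$ for all $i,j$, and $u_j\nleq v_i$ for $i<j$.

1. The elements $u_i=b\wedge v_i$ satisfy \eqref{eq:rungs}.

2. If for each $n$ the sequence $(v_n\wedge a_m)_{m\in\omega}$ is eventually constant, the eventual values $u_n$ satisfy \eqref{eq:rungs}. Otherwise there are $n$ and an infinite set $M$ of integers greater than $n$ on which $a'_m=v_n\wedge a_m$ is strictly increasing. Put $b=v_n$ and $c'=a_{n+1}$, so that $a'_m\le b$ and $c'\nleq b$. For $m<m'$ in $M$ we have $a'_m\vee c'\le a_m$ and $a'_{m'}\nleq a_m$. So item 1 applies to $(a'_m)_{m\in M}$, $c'$ and $b$.
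\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
A lattice $L$ is transferable if and only if one of the following holds:
\begin{enumerate}
\item $L$ satisfies \cF, \cW, \Rj{} and \Rm;
\item $L\cong P\oplus(\two\times\omega)$, where $P$ is empty or a finite sublattice of a free lattice.
\end{enumerate}
The lattices in item 1 are sharply transferable, and those in item 2 are not.
\end{thm}
\begin{proof}
Let $L$ be transferable. If it satisfies \cF, then item 1 holds by Corollary \ref{cor:nec}. If not, then item 2 holds by Proposition \ref{prop:ladder}. The lattices in item 1 are sharply transferable by Proposition \ref{prop:sharp}.

Now let $L$ be as in item 2, write $x_n=(0,n)$ and $y_n=(1,n)$, and let $\varphi:L\to\Id K$ be an embedding. If $P$ is nonempty, with greatest element $t$, Theorem \ref{thm:finite} gives an embedding $\psi$ of $P$ into the ideal $\varphi(t)$. Choose $a_0\in\varphi(x_0)\setminus\varphi(t)$ above $\psi(t)$. If $P$ is empty, choose any $a_0\in\varphi(x_0)$.

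Choose $c\in\varphi(y_0)\setminus\varphi(x_0)$ above $a_0$, and successively $a_{n+1}\in\varphi(x_{n+1})\setminus\varphi(y_n)$ above $a_n$. We have $c\nleq a_n$, because $\varphi(x_n)\cap\varphi(y_0)=\varphi(x_0)$. We have $a_{n+1}\nleq a_n\vee c$, because $a_n\vee c\in\varphi(y_n)$. Lemma \ref{lem:rungs}.2 yields a copy of $\two\times\omega$ in $\up a_0$, which lies strictly above the copy of $P$. So $L$ is transferable. It fails \cF, so it is not sharply transferable, by Proposition \ref{prop:ladder}.
\end{proof}

\begin{cor}\label{cor:sub}
Every transferable lattice is countable, and all its sublattices are transferable.
\end{cor}
\begin{proof}
In a lattice with \cF, principal ideals are finite and every countably infinite subset is cofinal. So the lattices in Theorem \ref{thm:main} are countable.

Let $M$ be a sublattice of a transferable lattice $L$. If $M$ satisfies \cF, it is transferable by Corollary \ref{cor:nec} and Proposition \ref{prop:sharp}. Otherwise $L$ fails \cF, so we may assume $L=P\oplus(\two\times\omega)$, and $M$ must contain infinitely many $x_n$ and some $y_m$. Take the least such $m$. For $n\ge m$ we have $x_n\in M$ iff $y_n\in M$, because $y_n=x_n\vee y_m$, and $x_n=y_n\wedge x_k$ for $k\ge n$. Hence $M\cong P'\oplus(\two\times\omega)$ with $P'=\{z\in M\mid z<x_m\}$. If $P'$ is nonempty, it is a finite sublattice of $L$, and it embeds into a free lattice by Corollary \ref{cor:nec} and Theorem \ref{thm:finite}.
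\end{proof}

\section{MacNeille transferability}\label{sec:mac}

A lattice $L$ is \emph{MacNeille transferable} if it embeds into a lattice $K$ whenever it embeds into $\overline K$. In this section we determine all such lattices. We need two published results.

\begin{thm}[Harding \cite{Ha}]\label{thm:harding}
Every lattice embeds into the MacNeille completion of a distributive lattice.
\end{thm}

\begin{thm}[Galvin and J\'onsson \cite{GaJo}]\label{thm:galvin}
A countable distributive lattice without doubly reducible elements is a linear sum, indexed by a chain, of sublattices each of which is a singleton or is isomorphic to $\two^3$ or to $\two\times C$ for a chain $C$.
\end{thm}

Let $K^+$ be the sublattice of $\overline K$ consisting of $K$ and the two bounds of $\overline K$. We first transfer the order, and then the operations.

\begin{lem}\label{lem:order}
Let $L$ be a countable sublattice of $\overline K$ such that, for every $x\in L$, the ideal $\dn x$ or the filter $\up x$ of $L$ is finite. Then $L$ order-embeds into $K^+$.
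\end{lem}
\begin{proof}
Let $A=\{x\in L\mid \dn x\text{ is finite}\}$ and $B=L\setminus A$, so that $A$ is a down-set. Let $J$ consist of the elements of $A$ with exactly one lower cover in $L$, and $M$ of the elements of $B$ with exactly one upper cover in $L$. In $L$, every element of $A$ is the join of the finitely many members of $J$ below it. Dually, every element of $B$ is the meet of the finitely many members of $M$ above it.

We choose markers $u_p\in K$ for $p\in J$, and dual markers $v_m\in K$ for $m\in M$, such that
\begin{equation}\label{eq:pairs}
p\nleq m\quad\text{implies}\quad u_p\nleq v_m .
\end{equation}
List $J\cup M$ in a sequence of length at most $\omega$. When $p\in J$ is reached, consider the finitely many earlier $m\in M$ with $p\nleq m$. For these, $p\nleq v_m$ by the dual of \eqref{eq:marker}. As $p$ is a join of elements of $K$, some finite join $u_p\le p$ of elements of $K$ is below neither $p_*$ nor any of these $v_m$. Members of $M$ are treated dually.

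Define $f:L\to K^+$ by
\[
f(x)=\bigvee\{u_p\mid p\in J,\ p\le x\}\quad(x\in A),\qquad
f(x)=\bigwedge\{v_m\mid m\in M,\ m\ge x\}\quad(x\in B).
\]
Then $f(x)\le x$ on $A$ and $f(x)\ge x$ on $B$, and $f$ is isotone. Suppose $x\nleq y$. If $x,y\in A$, then $f(x)\nleq y$ by \eqref{eq:marker}, so $f(x)\nleq f(y)$. The case $x,y\in B$ is dual. If $x\in B$ and $y\in A$, use $x\le f(x)$ and $f(y)\le y$. If $x\in A$ and $y\in B$, there are $p\in J$ below $x$ and $m\in M$ above $y$ with $p\nleq m$, and \eqref{eq:pairs} gives $f(x)\nleq f(y)$.
\end{proof}

For finite lattices, the next lemma is due to Poguntke and Rival \cite{PR}.

\begin{lem}\label{lem:ops}
Let $L$ be a distributive lattice without doubly reducible elements in which, for every $x$, either $\dn x$ or $\up x$ is finite. Then $L$ is countable, and it embeds into every lattice into which it order-embeds.
\end{lem}
\begin{proof}
Four upper covers of one element would generate a copy of $\two^4$, which has doubly reducible elements. So every element has at most three upper covers. Each $x$ with $\dn x$ finite is reached from the least element by finitely many covering steps, so there are countably many such $x$. Together with the dual argument, this shows that $L$ is countable. Decompose $L$ as in Theorem \ref{thm:galvin}, and let $f$ be an order-embedding of $L$ into a lattice.

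For a summand $Q$, let $G_Q$ be the sublattice generated by $f[Q]$. Each element of $G_Q$ lies between two elements of $f[Q]$. So if $Q$ precedes $Q'$, then $G_Q$ lies strictly below $G_{Q'}$. It therefore suffices to embed each $Q$ into $G_Q$. Singletons are trivial.

Let $Q=\two^3$, and let $a_1,a_2,a_3$ be the images of its atoms. For $\{i,j,k\}=\{1,2,3\}$ put $c_i=a_j\vee a_k$, so that $a_i\nleq c_i$. For $X\subseteq\{1,2,3\}$ put $e(X)=\bigwedge_{i\notin X}c_i$, reading the empty meet as $a_1\vee a_2\vee a_3$. Then $e$ preserves meets, and it is injective because $a_i\le e(X)$ iff $i\in X$. It preserves joins because $e(X)=\bigvee_{i\in X}a_i$ whenever $|X|\ge2$.

Let $Q=\two\times C$. Every element of $C$ has finitely many predecessors or finitely many successors. So $C$ is bounded, or $C\cong\omega$, or $C\cong\omega^*$. In the first two cases apply Lemma \ref{lem:rungs} to $a_i=f(0,i)$ and $c=f(1,\min C)$, with $b=f(0,\max C)$ in the bounded case. The third case is dual to the second.
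\end{proof}

\begin{thm}\label{thm:mac}
A lattice $L$ is MacNeille transferable if and only if all of the following hold:
\begin{enumerate}
\item $L$ is distributive and has no doubly reducible element;
\item for every $x\in L$, either $\dn x$ or $\up x$ is finite;
\item neither $\{x\mid\dn x\text{ is infinite}\}$ nor $\{x\mid\up x\text{ is infinite}\}$ is a singleton.
\end{enumerate}
\end{thm}
\begin{proof}
Let $L$ be MacNeille transferable.

1. Distributivity follows from Theorem \ref{thm:harding} (cf.\ \cite{BHIL}). Let $M=L\times(\omega\oplus\omega^*)$, and let $K$ be $M\times\two$ with the lexicographic order: $(a,i)\le(b,j)$ iff $a<b$, or $a=b$ and $i\le j$. Incomparable elements $(a,i)$ and $(b,j)$ have join $(a\vee b,0)$ and meet $(a\wedge b,1)$. So $K$ is a lattice without doubly reducible elements. For $x\in L$ put
\[
X_x=(\dn x\times\omega)\times\two,\qquad Y_x=(\up x\times\omega^*)\times\two .
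\]
Then $X_x^u=Y_x$ and $Y_x^\ell=X_x$. Also $X_{x\wedge y}=X_x\cap X_y$ and $Y_{x\vee y}=Y_x\cap Y_y$. Hence $x\mapsto X_x$ embeds $L$ into $\overline K$, and so $L$ embeds into $K$.

2. Being distributive, $L$ embeds into the powerset of some set. This powerset is the MacNeille completion of the lattice of finite and cofinite subsets. That lattice satisfies condition 2, and so do its sublattices.

3. Suppose that $t$ is the only element with $\dn t$ infinite. Then $t$ is the greatest element of $L$. By distributivity, $\dn(x\vee y)$ is finite whenever $\dn x$ and $\dn y$ are. So $K=L\setminus\{t\}$ is an infinite lower finite lattice. It has no greatest element, so $L$ embeds into $\overline K$. But $L$ does not embed into $K$, since it is not lower finite. The other half of condition 3 is dual.

Conversely, let $L$ satisfy conditions 1--3 and embed into $\overline K$. We may assume that $L$ has more than one element. By Lemmas \ref{lem:order} and \ref{lem:ops} there is an embedding $\psi:L\to K^+$. Suppose that some $\psi(t)$ is the top of $K^+$ and does not belong to $K$. Then $K$ has no greatest element, $t$ is the top of $L$, and $L\setminus\{t\}$ is closed under joins.

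If $L\setminus\{t\}$ had no greatest element, each of its elements $x$ would have $\up x$ infinite, and hence $\dn x$ finite, while $\dn t$ would be infinite. This contradicts condition 3. So $L\setminus\{t\}$ has a greatest element $m$. Redefine $\psi(t)$ to be an element of $K$ strictly above $\psi(m)$. The result is still an embedding. Treating the bottom of $K^+$ dually, we obtain an embedding of $L$ into $K$.
\end{proof}

\section{Examples}\label{sec:ex}

We illustrate Theorems \ref{thm:main} and \ref{thm:mac} on three kinds of lattices.

\paragraph{A ladder with one extra element.} Let $E$ be obtained from $\two\times\omega$ by inserting one element into the edge between $(0,0)$ and $(0,1)$. The atom $(1,0)$ is incomparable with infinitely many elements, so $E$ fails \cF. This atom also belongs to a pentagon. In $P\oplus(\two\times\omega)$, by contrast, every pentagon lies in $P$, whose elements are below all but finitely many elements. Hence $E$ is not transferable, although it arises from Tan's example by adding a single element.

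\paragraph{Finite lattices.} Conditions 2 and 3 of Theorem \ref{thm:mac} hold in every finite lattice. So a finite lattice is MacNeille transferable iff it is distributive and has no doubly reducible element. The pentagon is transferable but not MacNeille transferable.

\paragraph{Chains.} The transferable chains are the finite chains and $\omega$. Up to isomorphism, the MacNeille transferable chains are the subchains of $\omega\oplus\omega^*$ other than $\omega+1$ and its dual. Thus $\omega+2$ is MacNeille transferable while its sublattice $\omega+1$ is not, in contrast with Corollary \ref{cor:sub}.

\section{Conclusions and further directions}\label{sec:concl}

\paragraph{The gap between the two notions of transfer.} Platt's theorem \cite{Pl} identifies transferability with sharp transferability for finite lattices. Theorem \ref{thm:main} extends this to all lattices satisfying \cF, and shows that Tan's ladder accounts for every exception.

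\paragraph{Relative transferability.} Our test lattices need not lie in the variety generated by $L$. The theorems therefore do not settle the versions in which $K$ is restricted to a variety. These behave differently even for finite lattices: Wehrung \cite{We} found a finite lattice that is transferable, but not sharply transferable, relative to modular lattices. We leave open the description of the infinite lattices which are transferable, or MacNeille transferable, relative to distributive lattices.

\end{document}
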